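\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Nat}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\FF}{\mathrm F}
\newcommand{\hF}{\widehat{\mathrm F}}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\bf\Large Uniform stability of \boldmath$6j$-symbols\\[4pt]
and effective Ocneanu rigidity}
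\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2em

\noindent{\sc Abstract}\\[3pt]
We show that unitary $6j$-symbols which obey the pentagon equation up to an error $\eps\le 1/100$, and which have a weak form of tetrahedral symmetry, lie within $2\eps$ of those of a unitary fusion category. The constants do not depend on the fusion rules. The symmetry assumption can be dropped if, in addition, $\eps$ is at most $1/(5\Delta)$, with $\Delta$ the Frobenius-Perron dimension of the fusion ring. We also give an explicit radius for Ocneanu rigidity of an arbitrary complex fusion category; in the unitary case it is $1/50$. As a consequence, a fusion category whose $\FF$-matrices and their inverses have norm at most $1.009$ admits a unitary structure.

\tableofcontents

\section{Introduction}

A fusion category is specified by finitely many numbers. Once its fusion rules and multiplicity spaces $H_{ij}^k$ are given, what remains to be chosen are invertible linear maps
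\begin{equation}\label{eq:F}
 \FF^{(ijk)l}:\quad \bigoplus_{q} H_{ij}^q\ot H_{qk}^l\ \longrightarrow\ \bigoplus_{p} H_{ip}^l\ot H_{jk}^p
\end{equation}
that solve the pentagon equation. Their matrix elements are the \emph{$6j$-symbols}. In subfactor theory \cite{EK} and in models of topological phases \cite{LW} these are subject to two further requirements, unitarity and tetrahedral symmetry.

By \emph{Ocneanu rigidity}, a solution that is sufficiently close to the $6j$-symbols of a fusion category differs from them only by a change of bases; see \cite[Thms.\,2.27,\,2.28]{ENO} and \cite[App.\,E.6]{Ki1}. This statement does not tell how close is close enough, and the problem of making it effective appears in the list \cite{AIM}. Nor does it say anything about data which solve the pentagon equation only approximately, as is the case for the output of a numerical search. The pentagon system is overdetermined, so that a small residual is a priori no proof that a solution exists. For fixed fusion rules and unitary data, compactness shows that some threshold will do. But the bounds on it that real algebraic geometry provides \cite{JPT} are doubly exponentially small in the number of $6j$-symbols.

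For simpler structures much more is known. An approximate unitary representation of a compact or amenable group is close to a genuine one, with constants that depend neither on the group nor on the dimension \cite{GKR,Ka}. Kitaev has proved a dimension-independent result of this type for approximately associative finite-dimensional $C^*$-algebras \cite{Ki2}. For Hopf $C^*$-algebras of a fixed dimension there is a quantitative finiteness theorem \cite{Bl}. We are not aware of any estimate for the pentagon equation that is uniform in the fusion rules.

\medskip

In this paper we obtain such estimates, both for existence and for uniqueness. All errors are measured in the operator norm. Our existence result, Theorem \ref{thm:main}, concerns unitary maps \eqref{eq:F} which satisfy the pentagon equation up to $\eps\le1/100$. They lie within $2\eps$ of the $\FF$-matrices of a unitary fusion category if and only if they are \emph{non-degenerate} in the sense of Definition \ref{def:nd}. By Proposition \ref{prop:nd}, a very weak form of tetrahedral symmetry is enough for non-degeneracy. Thus the axioms for unitary, tetrahedrally symmetric $6j$-symbols can be violated slightly only in the vicinity of a fusion category, whatever the rank and the multiplicities are. Theorem \ref{thm:braided} extends this to braidings.

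Our uniqueness result, Theorem \ref{thm:rigid}, is an effective form of Ocneanu rigidity for all complex fusion categories, unitary or not. If the $\FF$-matrices and their inverses have norm at most $K$, then every solution at relative distance at most $1/(50K^{10})$ is gauge equivalent to the given one. It follows that the failure of unitarity cannot be arbitrarily small (Corollary \ref{cor:gap}).

Our starting point is the work of Fuchs and Gr\o sfjeld \cite{FG}. They do not assume duals, but construct them from the linear duality of morphism spaces, subject to the non-vanishing of special $6j$-symbols. In this way they obtain tetrahedral relations without a pivotal structure, and one of these, the transposition $\tau_{23}$, involves no pivotal signs. We use this in two ways. First, the structure morphisms of their approach have norm one, which leads to bounds that are free of quantum dimensions. Second, their non-degeneracy condition has a robust substitute. The special $6j$-symbols themselves are useless for us: they have size $1/d_i$, with $d_i$ the dimension of a simple object, which can be far below $\eps$. But they are the smallest members of the family of matrices produced by $\tau_{23}$, and this family as a whole describes a completely positive map. The pentagon equation makes that map nearly idempotent, so that a weak bound on it improves to a strong one.

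The averaging that we use to contract a cochain complex goes back to the proofs of Ocneanu rigidity, and combining it with a Newton iteration is the method of \cite{GKR,Ka}. The new point is that the averaging still works when there is no monoidal category, and there are no duals, to begin with. Two questions are not settled here. We do not know whether non-degeneracy is automatic for all $\eps\le1/100$; we prove this only for $\eps\le1/(5\Delta)$. And we do not address the question about the number of fusion categories that is also raised in \cite{AIM}.

\medskip

Section \ref{sec:prel} fixes the setting. In Section \ref{sec:av} we construct averaging operators, first for approximate unitary solutions and then for arbitrary fusion categories. Section \ref{sec:stab} contains the main results. An identity for five-fold tensor products is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prel}

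We work over $\mathbb C$. Fix a fusion ring \cite[Ch.\,3]{EGNO} with basis $S$, unit $1\in S$, involution $i\mapsto\bar i$ and structure constants $N_{ij}^k$. Denote by $d_i$ the Frobenius-Perron dimensions and set $\Delta:=\sum_i d_i^2$ and $\mu_i:=d_i^2/\Delta$. Because of $N_{yz}^w=N_{\bar y w}^z$ we have
\begin{equation}\label{eq:absorb}
 \sum_{z\in S}\mu_z\,\frac{N_{yz}^w\,d_w}{d_y\,d_z}=\mu_w \qquad\text{for all }\, y,w\in S .
\end{equation}

Choose Hilbert spaces $H_{ij}^k$ of dimension $N_{ij}^k$, with $H_{1i}^i=\mathbb C=H_{i1}^i$. Let $\C$ be the category of finite-dimensional $S$-graded Hilbert spaces $X=(X_i)_{i\in S}$, with simple objects $i\in S$ and with the bifunctor
\[
 (X\ot Y)_k:=\bigoplus_{i,j}X_i\ot Y_j\ot H_{ij}^k .
\]
We abbreviate $X\ot Y$ by $XY$. The norm of a natural transformation between iterated products is the supremum of the operator norms of its components; it is attained on simple objects.

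\begin{defi}
A \emph{pre-associator} is a natural isomorphism $a_{X,Y,Z}\colon (XY)Z\to X(YZ)$. It is \emph{normalized} if $a_{X,1,Z}=\id$. Its \emph{defect} is $\eps(a):=\|\ell-s\|$, where
\begin{equation}\label{eq:ls}
 \ell:=(\id_X\ot a_{Y,Z,W})\,a_{X,YZ,W}\,(a_{X,Y,Z}\ot\id_W)
 \quad\text{and}\quad s:=a_{X,Y,ZW}\,a_{XY,Z,W}
\end{equation}
are the long and the short side of the pentagon.
\end{defi}

A pre-associator is the same as a family of invertible maps \eqref{eq:F}. We write their matrix elements in orthonormal bases as $\FF^{(ijk)l}_{\alpha p\beta,\gamma q\delta}$, with $\alpha\in H_{ip}^l$, $\beta\in H_{jk}^p$, $\gamma\in H_{ij}^q$ and $\delta\in H_{qk}^l$.

\begin{defi}
A \emph{gauge transformation} is a natural automorphism $J_{X,Y}$ of $XY$. It acts on pre-associators by
\[
 a^J:=(\id_X\ot J_{Y,Z})\,J_{X,YZ}\ a\ J_{XY,Z}^{-1}\,(J_{X,Y}\ot\id_Z)^{-1}.
\]
\end{defi}

By naturality the two factors on either side of $a$ commute. In particular $(a^J)^{J'}=a^{J'J}$.

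\begin{rem}\label{rem:basic}
(i) If $\eps(a)=0$, then $(\C,\ot,a)$ is a monoidal category with unit $1$ \cite[Def.\,2.1.1]{EGNO}. It is a fusion category if and only if the numbers $\FF^{(i\,\bar i\,i)i}_{1,1}$ are non-zero for all $i\in S$ \cite[Sect.\,3.2]{FG}. We then call $a$ a \emph{fusion associator}. Every fusion category with the given fusion ring arises in this way, and it admits a unitary structure if and only if $a$ can be chosen unitary. A (unitary) fusion associator can be normalized by a (unitary) gauge transformation.
\\[3pt]
(ii) \emph{Reversal} replaces $XY$ by $YX$ and $a_{X,Y,Z}$ by $a^{-1}_{Z,Y,X}$. It preserves unitarity and normalization, and for unitary $a$ also the defect. We indicate the reversed version of a construction by a prime.
\end{rem}

\section{Averaging operators}\label{sec:av}

\subsection{Frobenius-Perron traces}

In this subsection and the next two, $a$ is a unitary pre-associator with defect $\eps\le1/100$.

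For $f\in\End(X)$ set $\Tr(f):=\sum_i d_i\,\mathrm{tr}(f_i)$, and let $d(X):=\Tr(\id_X)$. Then $\Tr(f\ot\id_Z)=d(Z)\,\Tr(f)$. For $Z\ne0$ we define $E_Z\colon\End(XZ)\to\End(X)$ by
\begin{equation}\label{eq:E}
 \Tr\big(g\,E_Z(f)\big)=d(Z)^{-1}\,\Tr\big((g\ot\id_Z)\,f\big)\qquad\text{for all }\,g\in\End(X).
\end{equation}
This is the trace-preserving conditional expectation. It is thus unital, completely positive and contractive, and $E_Z\big((g\ot\id)f(h\ot\id)\big)=g\,E_Z(f)\,h$ for $g\colon X\to Y$ and $h\colon Y\to X$. Note that it does not involve $a$. Its reversed version is $E'_X\colon\End(XY)\to\End(Y)$. Inserting \eqref{eq:E} and using the naturality of $a$ one gets
\begin{equation}\label{eq:EE}
 E_YE_Z(a^{-1}fa)=E_{YZ}(f)\qquad\text{and}\qquad E'_XE_Z(a^{-1}fa)=E_ZE'_X(f)
\end{equation}
for $f\in\End(X(YZ))$.

Let $\Nat(X)\cong\bigoplus_{w\in S}\End(Xw)$ be the $C^*$-algebra of families $f_W\in\End(XW)$ that are natural in $W$. For $f\in\Nat(X)$ put $Ef:=\sum_w\mu_wE_w(f_w)$. Decomposing $Yz$ into simple objects, \eqref{eq:absorb} gives
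\begin{equation}\label{eq:absorb2}
 \sum_{z\in S}\mu_z\,E_{Yz}(f_{Yz})=Ef\qquad\text{for all }\,Y\ne0 .
\end{equation}

\begin{defi}
The unital completely positive maps $\Pi$ and $\Phi$ on $\Nat(X)$ are given by
\[
 (\Pi f)_Y:=Ef\ot\id_Y\qquad\text{and}\qquad
 (\Phi f)_Y:=\sum_{z\in S}\mu_z\,E_z\big(a_{X,Y,z}^{-1}\,f_{Yz}\,a_{X,Y,z}\big).
\]
We set $T:=\Phi-\Pi$.
\end{defi}

For a unitary fusion category, $\Phi$ is one of the Markov operators studied in \cite{NY}.

\begin{lem}\label{lem:idem}
We have $\Pi^2=\Phi\Pi=\Pi\Phi=\Pi$ and $\|T^2-T\|\le2\eps$.
\end{lem}

\begin{proof}
The equalities $\Pi^2=\Phi\Pi=\Pi$ are immediate, while $\Pi\Phi=\Pi$ follows from \eqref{eq:EE} and \eqref{eq:absorb2}. Hence $T^2-T=\Phi^2-\Phi$. By the naturality of $f$ we have
\[
 (\Phi^2f)_Y=\sum_{z,w}\mu_z\mu_w\,E_zE_w\big(\ell^{-1}f_{Y(zw)}\,\ell\big),
\]
with $\ell$ evaluated at $(X,Y,z,w)$. Replacing $\ell$ by $s$ changes this expression by at most $2\eps\|f\|$. By \eqref{eq:EE} the result is $\sum_{z,w}\mu_z\mu_wE_{zw}(g_{zw})$, where $g\in\Nat(XY)$ is given by $g_W:=a_{X,Y,W}^{-1}f_{YW}\,a_{X,Y,W}$. By \eqref{eq:absorb2} this equals $Eg=(\Phi f)_Y$.
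\end{proof}

\subsection{Non-degeneracy}

By Lemma \ref{lem:idem}, every eigenvalue $\lambda$ of $T$ obeys $|\lambda|\,|1-\lambda|\le2\eps$. If $\mathrm{Re}\,\lambda\ge\frac12$, this gives first $|1-\lambda|\le0.04$ and then
\begin{equation}\label{eq:near1}
 |1-\lambda|\le2.1\,\eps .
\end{equation}

\begin{defi}\label{def:nd}
We call $a$ \emph{non-degenerate} if, for all objects, all eigenvalues of $T$ and of $T'$ have real part less than $\frac12$.
\end{defi}

A unitary gauge transformation changes $T$ only by a conjugation, so this property is gauge independent. It implies the two rules which in a fusion category would be derived with the help of duals:

\begin{prop}\label{prop:AB}
Let $a$ be non-degenerate.
\\[3pt]
(i) We have $\|T\|\le2.1\,\eps$ and $\|T'\|\le2.1\,\eps$.
\\[3pt]
(ii) For all $X$ and all $f\in\End(YZ)$ we have
\[
 \big\|E_Z\big(a_{X,Y,Z}^{-1}(\id_X\ot f)\,a_{X,Y,Z}\big)-\id_X\ot E_Z(f)\big\|\le4.1\,\eps\,\|f\| .
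\]
\end{prop}

\begin{proof}
(i) The spectrum of $U:=1-2T$ lies in the open right half-plane, and $U^2=1-4(T-T^2)$. So $U$ is the principal square root of $U^2$, which is given by the binomial series. Hence $\|U-1\|\le1-\sqrt{1-8\eps}\le4.2\,\eps$. The claim for $T'$ follows by reversal.
\\[3pt]
(ii) Set $k_X:=a_{X,Y,Z}^{-1}(\id_X\ot f)\,a_{X,Y,Z}$ and $g_X:=E_Z(k_X)$. The family $g$ is natural in $X$. By \eqref{eq:EE} we have $E'_X(g_X)=E_Z(f)$, and thus $(\Pi'g)_X=\id_X\ot E_Z(f)$. Next, for $u\in S$ we can write
\[
 g_{uX}=E_Z\big(s^{-1}(\id_u\ot(\id_X\ot f))\,s\big),
\]
with $s$ evaluated at $(u,X,Y,Z)$. Replacing $s$ by $\ell$ shows that, up to an error of $2\eps\|f\|$,
\[
 a_{u,X,Y}\,g_{uX}\,a_{u,X,Y}^{-1}\quad\text{equals}\quad
 E_Z\big(a_{u,XY,Z}^{-1}(\id_u\ot k_X)\,a_{u,XY,Z}\big).
\]
By \eqref{eq:EE}, $E'_u$ maps the latter morphism to $g_X$. Averaging over $u$ we thus find $\|\Phi'g-g\|\le2\eps\|f\|$. Together with (i) this yields $\|g-\Pi'g\|\le2\eps\|f\|+\|T'g\|\le4.1\,\eps\|f\|$.
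\end{proof}

\subsection{From tetrahedral symmetry to non-degeneracy}

\begin{defi}
For $j,l,p,q\in S$, the \emph{rotated $\FF$-matrix} $\hF=\hF(j,l,p,q)$ has the entries
\[
 \hF_{(i\alpha\gamma),(k\beta\delta)}:=\sqrt{\frac{d_i\,d_k}{d_p\,d_q}}\ \FF^{(ijk)l}_{\alpha p\beta,\gamma q\delta}\,.
\]
We denote by $\kappa(a)$ the smallest eigenvalue that occurs for any of the matrices $\hF\,\hF^*$.
\end{defi}

The matrix $\hF$ is square, its size being the multiplicity of $l$ in $q\,\bar j\,p$. The rearrangement of labels is the one effected by the transposition $\tau_{23}$ of \cite[Sect.\,4.3]{FG}. For tetrahedrally symmetric unitary $6j$-symbols, $\hF$ is again unitary, so that $\kappa(a)=1$. For $p=q=1$ it reduces to the single number $d_i\,\FF^{(i\,\bar i\,i)i}_{1,1}$.

\begin{prop}\label{prop:nd}
Each of the following conditions implies that $a$ is non-degenerate:
\\[3pt]
(i) $\kappa(a)>3\,\eps$;
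\\[3pt]
(ii) $a$ is normalized and $\eps\le1/(5\Delta)$.
\end{prop}

\begin{proof}
Reversal exchanges the rotated matrices with their adjoints, so it preserves both conditions, and it suffices to treat $T$. Let $Tf=\lambda f$ with $f\ne0$ and $\mathrm{Re}\,\lambda\ge\frac12$. Since $\Pi T=0$, we have $\Pi f=0$ and $\Phi f=\lambda f$.
\\[3pt]
(i) The degree-$l$ part of $f_p$ acts on $\bigoplus_iX_i\ot H_{ip}^l$. We denote its blocks by $f_{p,l}^{\,i\alpha,i'\alpha'}\in\Hom(X_{i'},X_i)$. On the degree-$q$ part of $Xj$, the map $E_k$ is the sum over $l$ of $d_l/(d_qd_k)$ times the partial trace over $H_{qk}^l$. Writing out the definition of $\Phi$ therefore gives
\[
 (\Phi f)_{j,q}^{\,i\gamma,i'\gamma'}=\sum_{p,l}\frac{d_p\,d_l}{\Delta\sqrt{d_i\,d_{i'}}}
 \sum_{\alpha,\alpha'}C_{(i'\alpha'\gamma'),(i\alpha\gamma)}\ f_{p,l}^{\,i\alpha,i'\alpha'}
 \qquad\text{with}\quad C=\hF\,\hF^* .
\]
The same formula with unit matrices $C$ describes $\Pi$. For any positive semidefinite matrices $C=BB^*$ it describes a completely positive map, as the columns of $B$ provide Kraus operators. So $\Phi-\kappa(a)\Pi$ is completely positive. It maps the identity to $1-\kappa(a)$, which is hence its norm. It follows that $|\lambda|\le1-\kappa(a)<1-3\eps$, contradicting \eqref{eq:near1}.
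\\[3pt]
(ii) Endow $\Nat(X)$ with the inner product $\langle f,g\rangle:=\Tr(E(f^*g))$. Put $r_{y,z}:=a_{X,y,z}^{-1}f_{yz}\,a_{X,y,z}-f_y\ot\id_z$. With \eqref{eq:E} and \eqref{eq:absorb2} we find
\[
 \sum_{y,z}\frac{\mu_y\mu_z}{d_yd_z}\,\Tr(r_{y,z}^*r_{y,z})
 =2\langle f,f\rangle-2\,\mathrm{Re}\langle f,\Phi f\rangle=2\,(1-\mathrm{Re}\,\lambda)\,\langle f,f\rangle .
\]
All terms are non-negative. As $a$ is normalized, those with $y=1$ add up to $\langle g,g\rangle/\Delta$ with $g:=f-f_1\ot\id$. Because of $\Pi f=0$, $f$ is orthogonal to $f_1\ot\id$, so that $\langle g,g\rangle\ge\langle f,f\rangle$. Thus $1-\mathrm{Re}\,\lambda\ge1/(2\Delta)>2.1\,\eps$, again contradicting \eqref{eq:near1}.
\end{proof}

\subsection{Averaging by covector duality}\label{sec:cov}

Let now $a$ be a fusion associator, not necessarily unitary, and set
\[
 K(a):=\max\{\|a\|,\|a^{-1}\|\}\ \ge1 .
\]
In this situation we use a different average. For $z\in S$ choose an isometry $v_z\colon1\to z\bar z$. Then $v_z$ and $v_z^*$ are covector dual in the sense of \cite{FG}. For $f\colon Xz\to X'z$ define $E^a_z(f)\colon X\to X'$ by
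\[
 E^a_z(f)\ot\id_1:=(\id_{X'}\ot v_z^*)\,a_{X',z,\bar z}\,(f\ot\id_{\bar z})\,a_{X,z,\bar z}^{-1}\,(\id_X\ot v_z).
\]
Denote by $|z|^2$ the squared norm, or paired dimension, of $z$. It is a positive number \cite[Thm.\,2.3]{ENO}. For a natural family $f_W\colon XW\to X'W$ we set
\[
 E^af:=\sum_{z\in S}\nu_z\,E^a_z(f_z)\qquad\text{with}\quad\nu_z:=|z|^2\big/\textstyle\sum_w|w|^2 .
\]
Like $E$, the map $E^a$ is unital and commutes with composition by morphisms of the form $g\ot\id$. It satisfies $\|E^af\|\le K(a)^2\|f\|$, and if $a$ is unitary, then it commutes with taking adjoints.

\begin{lem}\label{lem:exact}
With associators suppressed, we have
\[
 E^a(\id_Y\ot f)=\id_Y\ot E^af\qquad\text{and}\qquad\sum_{z\in S}\nu_z\,E^a_z(f_{Yz})=E^af\ot\id_Y .
\]
\end{lem}

\begin{proof}
The first equality holds by coherence. The second is the handle-slide property; we verify that it needs no pivotal structure. Choose dualities
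\[
 \coev_z\colon1\to z\bar z,\quad\ev_z\colon\bar zz\to1\qquad\text{and}\qquad
 \widetilde\coev_z\colon1\to\bar zz,\quad\widetilde\ev_z\colon z\bar z\to1 ,
\]
scaled such that $\ev_z\circ\widetilde\coev_z=1$. Then $\widetilde\ev_z\circ\coev_z=|z|^2$ by the definition of $|z|^2$, and hence
\[
 |z|^2E^a_z(g)=(\id\ot\widetilde\ev_z)\,(g\ot\id)\,(\id\ot\coev_z).
\]
Let $\alpha\colon Yz\to w$ and $\bar\alpha\colon w\to Yz$ run through dual bases. Define bases $\beta_\alpha\colon\bar wY\to\bar z$ and $\bar\beta_\alpha\colon\bar z\to\bar wY$ by
\[
 \ev_z\,(\beta_\alpha\ot\id_z)=\ev_w\,(\id_{\bar w}\ot\alpha)\qquad\text{and}\qquad
 (\bar\beta_\alpha\ot\id_z)\,\widetilde\coev_z=(\id_{\bar w}\ot\bar\alpha)\,\widetilde\coev_w .
\]
Composing these two equalities gives $\beta_\alpha\bar\beta_{\alpha'}=\delta_{\alpha,\alpha'}\,\id$. Therefore $\sum_{z,\alpha}\bar\beta_\alpha\beta_\alpha=\id_{\bar wY}$ for each $w$. By the snake identities they also give
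\begin{align*}
 (\alpha\ot\id)(\id_Y\ot\coev_z)&=(\id_w\ot\beta_\alpha)(\coev_w\ot\id_Y),\\
 (\id_Y\ot\widetilde\ev_z)(\bar\alpha\ot\id)&=(\widetilde\ev_w\ot\id_Y)(\id_w\ot\bar\beta_\alpha).
\end{align*}
Inserting $f_{Yz}=\sum_{w,\alpha}(\id\ot\bar\alpha)f_w(\id\ot\alpha)$ we arrive at
\[
 \sum_z|z|^2E^a_z(f_{Yz})=\sum_w(\id\ot\widetilde\ev_w\ot\id_Y)\Big(f_w\ot\sum_{z,\alpha}\bar\beta_\alpha\beta_\alpha\Big)(\id\ot\coev_w\ot\id_Y),
\]
which equals $\sum_w|w|^2E^a_w(f_w)\ot\id_Y$.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Cochains}

Let $a$ be any pre-associator. An \emph{$n$-cochain} is a natural endomorphism $h$ of the left-bracketed product $[X_1\cdots X_n]:=(\cdots(X_1X_2)\cdots)X_n$. It gives rise to $(n{+}1)$-cochains $\partial_0h,\dots,\partial_{n+1}h$ as follows.
\begin{itemize}\addtolength\itemsep{-5pt}
\item[--] $\partial_0h$ is obtained from $\id_{X_1}\ot h_{X_2,\dots,X_{n+1}}$ by conjugating with the composite of the morphisms $a_{X_1,[X_2\cdots X_m],X_{m+1}}$ for $m=2,\dots,n$, each tensored with identities.
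\item[--] $\partial_1h:=h_{X_1X_2,X_3,\dots,X_{n+1}}$.
\item[--] For $2\le i\le n$, $\partial_ih$ is obtained from $h_{X_1,\dots,X_iX_{i+1},\dots,X_{n+1}}$ by conjugating with the morphism $a_{[X_1\cdots X_{i-1}],X_i,X_{i+1}}$, tensored with identities.
\item[--] $\partial_{n+1}h:=h\ot\id_{X_{n+1}}$.
\end{itemize}
The $\partial_i$ are algebra homomorphisms, and $*$-homomorphisms if $a$ is unitary. We set $\partial:=\sum_i(-1)^i\partial_i$. If $\eps(a)=0$, this is the Davydov-Yetter differential \cite[Sect.\,7]{ENO}.

The pentagon is encoded in the $4$-cochain $P(a):=s^{-1}\ell$. For an invertible $3$-cochain $u$, substituting $au$ for $a$ in \eqref{eq:ls} turns $s$ into $s\,\partial_3u\,\partial_1u$ and $\ell$ into $\ell\,\partial_0u\,\partial_2u\,\partial_4u$. Thus
\begin{equation}\label{eq:Pau}
 P(au)=(\partial_1u)^{-1}(\partial_3u)^{-1}\,P(a)\ \partial_0u\ \partial_2u\ \partial_4u .
\end{equation}
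Moreover, as shown in Appendix \ref{app}, $P=P(a)$ always satisfies
\begin{equation}\label{eq:bianchi}
 \partial_1P\ \partial_3P\ \partial_5P=\partial_4P\ \partial_2P\ \partial_0P .
\end{equation}

Applying $E$ or $E^a$ to the last variable turns an $n$-cochain into an $(n{-}1)$-cochain.

\begin{lem}\label{lem:homotopy}
Let $h$ be an $n$-cochain, $n\ge3$.
\\[3pt]
(i) If $a$ is unitary and non-degenerate with defect $\eps\le1/100$, then
\[
 \|E\partial h-\partial Eh+(-1)^nh\|\le6.2\,\eps\,\|h\| .
\]
(ii) If $a$ is a fusion associator, then $E^a\partial h-\partial E^ah+(-1)^nh=0$.
\end{lem}

\begin{proof}
We have $E\partial_{n+1}h=h$. For $1\le i\le n-1$ the conjugation in $\partial_i$ does not involve the last variable, so that $E\partial_ih=\partial_iEh$. The difference $E\partial_nh-\partial_nEh$ is $Th$, with $h$ regarded as an element of $\Nat([X_1\cdots X_{n-1}])$. It is bounded by Proposition \ref{prop:AB}(i). In $\partial_0$ only the factor with $m=n$ involves the last variable, so that $E\partial_0h-\partial_0Eh$ is bounded by Proposition \ref{prop:AB}(ii). This proves (i). For (ii) use Lemma \ref{lem:exact} instead.
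\end{proof}

\subsection{From approximate to exact solutions}

\begin{prop}\label{prop:newton}
Let $a$ be unitary and non-degenerate with defect $\eps\le1/100$. Then there is a non-degenerate unitary pre-associator $\tilde a$ with $\|\tilde a-a\|\le1.001\,\eps$ and $\eps(\tilde a)\le34\,\eps^2$.
\end{prop}

\begin{proof}
Write $P(a)=e^\Omega$ with $\Omega$ skew-adjoint and $\omega:=\|\Omega\|=2\arcsin(\eps/2)\le1.001\,\eps$. For skew-adjoint $x_1,\dots,x_m$ of norm at most $\omega$, Taylor's formula gives
\[
 \big\|e^{x_1}\cdots e^{x_m}-1-\textstyle\sum_jx_j\big\|\le\frac12m^2\omega^2 .
\]
Applied to both sides of \eqref{eq:bianchi}, this yields $\|\partial\Omega\|\le9\,\omega^2$. The $3$-cochain $h:=E\Omega$ is skew-adjoint of norm at most $\omega$, and by Lemma \ref{lem:homotopy}(i) it satisfies
\[
 \|\Omega-\partial h\|\le9\,\omega^2+6.2\,\eps\,\omega .
\]
Set $\tilde a:=a\,e^{-h}$, so that $\|\tilde a-a\|\le\omega$. By \eqref{eq:Pau}, $P(\tilde a)$ is a product of six exponentials whose exponents add up to $\Omega-\partial h$. Hence $\eps(\tilde a)\le27\,\omega^2+6.2\,\eps\,\omega\le34\,\eps^2$.

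Finally, passing from $a$ to $\tilde a$ does not affect $\Pi$ and changes $\Phi$ by at most $2\omega$. So by Proposition \ref{prop:AB}(i) the new operators $T$ and $T'$ have norm less than $\frac12$.
\end{proof}

Iterating this step, we obtain

\begin{thm}\label{thm:main}
For a unitary pre-associator $a$ with defect $\eps\le1/100$, over any fusion ring, the following are equivalent:
\\[3pt]
(i) $a$ is non-degenerate.
\\[3pt]
(ii) There is a unitary fusion associator $b$ with $\|a-b\|\le2\eps$.
\\[3pt]
(iii) There is a unitary fusion associator $b$ with $\|a-b\|<\frac14$.
\\[3pt]
These conditions hold if $\kappa(a)>3\eps$, and also if $a$ is normalized and $\eps\le1/(5\Delta)$.
\end{thm}

\begin{proof}
Assume (i). Proposition \ref{prop:newton} provides a sequence of non-degenerate unitary pre-associators $a_n$ with $a_0=a$ and $\eps(a_n)\le(0.34)^n\eps$. It converges to a unitary $b$ with $\eps(b)=0$ and $\|a-b\|\le1.001\,\eps/0.66\le2\eps$.

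It remains to see that duals exist. By continuity, the difference in Proposition \ref{prop:AB}(ii) vanishes for $b$. Apply this with $X=Z=i$, $Y=\bar i$ and $f$ the projection onto the summand $1$ of $\bar i\,i$. Since $E_i(f)=d_i^{-2}\,\id$, we get
\[
 E_i\big(b^{-1}(\id_i\ot f)\,b\big)=d_i^{-2}\,\id_{i\bar i}\,.
\]
Compressing to the summand $1$ of $i\,\bar i$ gives $|\FF^{(i\,\bar i\,i)i}_{1,1}|^2=d_i^{-2}$ for the $6j$-symbols of $b$. By Remark \ref{rem:basic}(i) this proves (ii).

Clearly (ii) implies (iii). Assume (iii). After a unitary gauge transformation $b$ is normalized, so its operators $T$ and $T'$ vanish by Propositions \ref{prop:nd}(ii) and \ref{prop:AB}(i). Those of $a$ thus have norm at most $2\|a-b\|<\frac12$, which gives (i). The last assertion is Proposition \ref{prop:nd}.
\end{proof}

\begin{rem}
The pentagon contains five associators, so every unitary solution $b$ has $\|a-b\|\ge\eps/5$. The bound in (ii) is thus optimal up to a factor of $10$.
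\end{rem}

\begin{exa}
The fusion ring with basis $\{1,x\}$ and $x^2=1+mx$ is not the Grothendieck ring of a fusion category if $m\ge2$ \cite{Os}. Hence tetrahedrally symmetric unitary $6j$-symbols for this ring violate the pentagon equation by more than $1/100$, however large $m$ is.
\end{exa}

Theorem \ref{thm:main} turns a numerical solution of modest precision into an existence proof. In particular we have

\begin{cor}
The problem of deciding whether a fusion ring, with structure constants given in unary notation, is the Grothendieck ring of a unitary fusion category lies in the complexity class NP.
\end{cor}

\begin{proof}
Let $n:=|S|^3+\sum N_{ij}^k$. Then $\Delta\le n^2$, and the $\FF$-matrices and pentagon equations have size and number polynomial in $n$. Set $t:=1/(1000\,n^2)$. A certificate is a normalized family of $\FF$-matrices over $\mathbb Q(\sqrt{-1})$ for which all blocks of $\FF^*\FF-1$ and of $\ell-s$ have Hilbert-Schmidt norm at most $t$. This can be checked in polynomial time. Rounding an exact normalized solution to $O(\log n)$ digits produces a certificate. Conversely, the unitary parts in the polar decompositions of a certificate are within $t$ of it. They form a normalized pre-associator of defect at most $7t$, to which Theorem \ref{thm:main} applies.
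\end{proof}

\subsection{Effective Ocneanu rigidity}

\begin{thm}\label{thm:rigid}
Let $a$ be a fusion associator and $K=K(a)$. Let $b$ be a pre-associator with $\eps(b)=0$ and
\[
 \delta:=\|a^{-1}b-1\|\le\frac1{50\,K^{10}}\,.
\]
Then $b^J=a$ for a gauge transformation $J$ such that $\|J^{\pm1}-1\|\le2K^2\delta$. If $a$ and $b$ are unitary, then so is $J$.
\end{thm}

\begin{proof}
Write $b=a\,e^x$ with $\|x\|\le-\log(1-\delta)\le1.02\,\delta$. Set $y:=E^ax$ and $\zeta:=1.02\,K^4\delta\le0.0204$. We form all $\partial_i$ with respect to $a$. Then $\|y\|\le1.02\,K^2\delta$, and $x$, all $\partial_ix$ and all $\partial_iy$ have norm at most $\zeta$. For $m\le5$ elements $x_j$ of norm at most $\zeta$ we have
\[
 \big\|e^{x_1}\cdots e^{x_m}-1-\textstyle\sum_jx_j\big\|\le e^{m\zeta}-1-m\zeta\le0.56\,m^2\zeta^2 .
\]
By \eqref{eq:Pau} we have $e^{\partial_3x}e^{\partial_1x}=e^{\partial_0x}e^{\partial_2x}e^{\partial_4x}$, whence $\|\partial x\|\le7.28\,\zeta^2$. Lemma \ref{lem:homotopy}(ii) states that $x+\partial y=E^a\partial x$. Thus $\|x+\partial y\|\le7.28\,K^2\zeta^2$.

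Now let $b_1$ be obtained from $b$ by the gauge transformation $e^y$. It has zero defect, and
\[
 a^{-1}b_1=e^{\partial_0y}\,e^{\partial_2y}\,e^x\,e^{-\partial_1y}\,e^{-\partial_3y}.
\]
It follows that
\[
 \|a^{-1}b_1-1\|\le(7.28\,K^2+14)\,\zeta^2\le23\,K^{10}\delta^2\le0.46\,\delta .
\]
We can therefore iterate, and the resulting $b_n$ converge to $a$. The norms of the successive cochains $y$ add up to at most $1.89\,K^2\delta$. So the product of the gauge transformations converges to some $J$ with $\|J^{\pm1}-1\|\le e^{1.89K^2\delta}-1\le2K^2\delta$. In the unitary case $x$ and $y$ are skew-adjoint at each step.
\end{proof}

In particular, the unitary $\FF$-matrices of inequivalent fusion categories are more than $1/50$ apart, in all gauges. Thus for $\eps\le1/200$ the solution $b$ in Theorem \ref{thm:main}(ii) is unique up to a unitary gauge transformation. Comparing an associator with its inverse adjoint, we also get

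\begin{cor}\label{cor:gap}
A fusion associator $a$ with $K(a)\le1.009$ is gauge equivalent to a unitary one.
\end{cor}

\begin{proof}
For invertible $x$ write $\theta(x):=(x^*)^{-1}$. Then $\theta(a)$ has zero defect and $\theta(a^J)=\theta(a)^{\theta(J)}$. With $K=K(a)$ we have $\|a^{-1}\theta(a)-1\|\le K^2-1\le1/(50K^{10})$. By Theorem \ref{thm:rigid} there is thus a $J$ with $a^J=\theta(a)$ and $\|J-1\|<0.04$. Applying $\theta$ shows that $t:=J^{-1}J^*$ fixes $a$, that is,
\[
 (\id\ot t_{Y,Z})\,t_{X,YZ}\ a=a\,(t_{X,Y}\ot\id)\,t_{XY,Z}\,.
\]
On each side the two factors involving $t$ commute, and $\|t-1\|<0.1$. So we can take principal square roots factor by factor, and $t^{1/2}$ fixes $a$ as well. Hence $Q:=J\,t^{1/2}$ satisfies $a^Q=\theta(a)$.

Because of $t^*=J\,t^{-1}J^{-1}$ we have $Q^*=J\,t^{-1/2}J^{-1}J^*=Q$. Since $\|Q-1\|<1$, $Q$ is positive. For $R:=Q^{1/2}$ we then find $\theta(a^R)=(a^Q)^{R^{-1}}=a^R$. This means that $a^R$ is unitary.
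\end{proof}

\begin{rem}
(i) The use of square roots of monoidal structures is modeled on \cite{Re}. The deviation of $\FF$-matrices from unitarity has been studied as an invariant in \cite{Ya}. By Corollary \ref{cor:gap}, this deviation, minimized over all gauges, is either zero or bounded below by a universal constant. Whether every pseudo-unitary fusion category is unitary is not decided by our result.
\\[3pt]
(ii) The Yang-Lee category has no unitary structure. In a suitable gauge its only non-trivial $\FF$-matrix is $\left(\begin{smallmatrix}-\phi&-\sqrt\phi\\ \sqrt\phi&\phi\end{smallmatrix}\right)$, with $\phi$ the golden ratio \cite[Sect.\,4.3]{FG}. This is an involution of norm less than $2.9$. So the constant $1.009$ cannot be replaced by $2.9$.
\end{rem}

\subsection{Braidings}

\begin{thm}\label{thm:braided}
Let $\eps\le1/100$, and let $a$ be a non-degenerate unitary pre-associator with defect at most $\eps$. Let $c_{X,Y}\colon XY\to YX$ be natural unitaries which satisfy both hexagon equations up to $\eps$. Then there is a unitary braided fusion category $(\C,\ot,b,\tilde c)$ with $\|a-b\|\le2\eps$ and $\|c-\tilde c\|\le14\,\eps$.
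\end{thm}

\begin{proof}
Take $b$ from Theorem \ref{thm:main}. A hexagon contains three associators, so with respect to $b$ the hexagons hold up to $\eta:=7\eps\le0.07$. From now on we suppress $b$ and write $E$ for the contraction $E^b$ of Section \ref{sec:cov}.

Fix $x\in S$ and put $\sigma_Y:=c_{Y,x}$, so that $\|\sigma_{YZ}-(\sigma_Y\ot\id)(\id\ot\sigma_Z)\|\le\eta$. Write
\[
 f^Y_W:=\sigma_{YW}\,(\id_Y\ot\sigma_W^{-1})=\sigma_Y\ot\id_W+r^Y_W\qquad\text{with}\quad\|r^Y_W\|\le\eta ,
\]
and set $\bar\sigma_Y:=Ef^Y=\sigma_Y+Er^Y$. We have $f^{YZ}_W=f^Y_{ZW}\,(\id_Y\ot f^Z_W)$. Applying $E$ in the variable $W$ and using Lemma \ref{lem:exact} for the terms linear in $r$ gives
\[
 \bar\sigma_{YZ}-(\bar\sigma_Y\ot\id)(\id\ot\bar\sigma_Z)
 =E\big(r^Y_{ZW}\,(\id\ot r^Z_W)\big)-(Er^Y\ot\id)(\id\ot Er^Z).
\]
This has norm at most $2\eta^2$. As $f$ is unitary, we also have
\[
 0\le1-\bar\sigma^*\bar\sigma=E(r^*r)-(Er)^*Er\le\eta^2 .
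\]
So the unitary part of $\bar\sigma$ is within $\eta^2$ of $\bar\sigma$. It is therefore within $\eta+\eta^2$ of $\sigma$ and satisfies the first hexagon up to $5\eta^2\le0.35\,\eta$. Iterating, we obtain a unitary half-braiding on $x$ within $2\eta$ of $\sigma$. We call it $\tilde c_{-,x}$ and extend $\tilde c$ naturally to all objects.

As for the second hexagon, on $X:=xx'$ we now have the two unitary half-braidings
\[
 \sigma^1_Y:=\tilde c_{Y,xx'}\qquad\text{and}\qquad\sigma^2_Y:=(\id\ot\tilde c_{Y,x'})(\tilde c_{Y,x}\ot\id).
\]
Their distance is at most $7\eta<1$. Set $g_W:=\sigma^2_W(\sigma^1_W)^{-1}$. Then $v:=Eg\in\End(X)$ is invertible. Applying $E$ to $g_{YW}=(\sigma^2_Y\ot\id)(\id\ot g_W)(\sigma^1_Y\ot\id)^{-1}$ yields
\[
 \sigma^2_Y=(v\ot\id)\,\sigma^1_Y\,(\id\ot v^{-1}).
\]
By the naturality of $\tilde c$, the right hand side equals $\sigma^1_Y$.
\end{proof}

\appendix
\section{The identity for five tensor factors}\label{app}

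Here we prove \eqref{eq:bianchi}. It expresses the fact that the boundary of the three-dimensional associahedron consists of six pentagons and three squares, and that the squares commute by naturality.

Denote the five objects by the digits $1,\dots,5$, and set $L:=(((12)3)4)5$ and $R:=1(2(3(45)))$. Consider the following composites, in which each arrow is an instance of $a$:
\begin{align*}
 u_0:\ &L\to((12)3)(45)\to(12)(3(45))\to R,\\
 u_1:\ &L\to((12)(34))5\to(12)((34)5)\to1(2((34)5))\to R,\\
 u_2:\ &L\to((12)(34))5\to(1(2(34)))5\to1((2(34))5)\to1(2((34)5))\to R,\\
 u_3:\ &L\to((1(23))4)5\to(1((23)4))5\to(1(2(34)))5\\
 &\phantom{L}\to1((2(34))5)\to1(2((34)5))\to R,\\
 v_1:\ &L\to((1(23))4)5\to(1(23))(45)\to1((23)(45))\to R,\\
 v_2:\ &L\to((1(23))4)5\to(1((23)4))5\to1(((23)4)5)\to1((23)(45))\to R,\\
 v_3:\ &L\to((1(23))4)5\to(1((23)4))5\to1(((23)4)5)\\
 &\phantom{L}\to1((2(34))5)\to1(2((34)5))\to R.
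\end{align*}
Since $\ell=sP$, replacing the short side of a pentagon by its long side multiplies a composite from the right by $P$, conjugated with the arrows that precede the pentagon.

Starting from $u_0$, we make this replacement successively for the quadruples $(12,3,4,5)$, $(1,2,34,5)$ and $(1,2,3,4)$. In the first step we also use a naturality square. This gives
\[
 u_1=u_0\,\partial_1P,\qquad u_2=u_1\,\partial_3P,\qquad u_3=u_2\,\partial_5P .
\]
In the same way the quadruples $(1,2,3,45)$, $(1,23,4,5)$ and $(2,3,4,5)$ give
\[
 v_1=u_0\,\partial_4P,\qquad v_2=v_1\,\partial_2P,\qquad v_3=v_2\,\partial_0P .
\]
The third naturality square states that $u_3=v_3$. Cancelling $u_0$ yields \eqref{eq:bianchi}.

\end{document}
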